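\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\DeclareMathOperator{\init}{in}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\eps}{\varepsilon}

\title{A sharp fewnomial bound for confluent supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the $N=n+k+1$ exponents of a fewnomial system in $n$ variables collide, the system degenerates, in logarithmic coordinates, to a system of polynomials taken from an $N$-dimensional space which is stable under differentiation. We prove that such a confluent system has at most $\binom{n+k}{n}$ isolated complex zeros, counted with multiplicity. This is $n!$ times smaller than the bound given by B\'ezout's theorem, and it is attained with all zeros real. The extremal problem of fewnomial theory thus has an exact answer in the confluent case, for all $n$ and $k$, and this answer is symmetric in $n$ and $k$. Equality forces the support to be curvilinear. We deduce bounds for degenerating families of fewnomial systems, a bound $2^{O(N)}$ for exponential polynomials with $O(\sqrt N)$ frequencies, and the exact maximum of the multiplicity of a semi-quasihomogeneous zero of a sparse system. We also show that the H-duality of Bihan, Dickenstein and Forsg\aa rd does not preserve multiplicities. We do not improve the upper bound for arbitrary fewnomial systems.
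\end{abstract}

\maketitle

\section*{Introduction}

Fix $n,k\ge1$ and put $N=n+k+1$. In the coordinates $w=\log x$ on the positive orthant, a \emph{fewnomial map} with distinct exponents $a_1,\dots,a_N\in\R^n$ and coefficient vectors $C_1,\dots,C_N\in\R^n$ is
\[
F=(f_1,\dots,f_n)\colon\R^n\to\R^n,\qquad F(w)=\sum_{i=1}^NC_i\,e^{\langle a_i,w\rangle}.
\]
Bihan \cite{Bdeg} has expressed the signed number of zeros of $F$ in terms of oriented matroids, and has shown that its possible absolute values are symmetric in $n$ and $k$. Much less is known about the largest number $\Xi_{n,k}$ of nondegenerate real zeros. The general estimates in the literature are
\[
\binom{n+k}{n}\le\Xi_{n,k}\le\tfrac32\,2^{\binom k2}n^k\qquad(n\ge2).
\]
The lower bound was found independently by Bihan \cite{Bbin} and by Wang and Wang \cite{WW}. The upper bound is the form given in \cite{WW} to the bounds of Khovanskii \cite{Kh} and of Bihan and Sottile \cite{BS}. The same binomial coefficient is the multiplicity of a zero constructed by Bihan, Dickenstein and Forsg\aa rd \cite{BDF}. In this paper we prove that it is an \emph{upper} bound for the systems obtained when all the exponents collide.

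A \emph{stable space} is a nonzero finite-dimensional space $V$ of entire functions on $\C^n$ such that $\partial_lV\subset V$ for all $l$, where $\partial_l=\partial/\partial w_l$. It decomposes as $V=\bigoplus_\lambda e^{\langle\lambda,w\rangle}V_\lambda$, where the $V_\lambda$ are stable spaces of polynomials, and we call the vectors $\lambda$ its \emph{frequencies}. The components of a fewnomial map lie in a stable space of dimension $N$ with $N$ frequencies. At the other extreme, a \emph{confluent system of type $(n,k)$} consists of $n$ elements of a stable space of polynomials of dimension $N$. Its support is a single point of length $N$, instead of $N$ simple points.

\subsection*{The confluent case}
Up to linear combinations, the equations of a confluent system have degrees at most $k+1,\dots,k+n$. B\'ezout's theorem therefore allows $(n+k)!/k!$ zeros, which is more than $n^n$ when $k=n$. The true maximum is then less than $4^n$.

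\begin{introtheorem}[Confluent fewnomial bound]\label{thm:A}
A confluent system of type $(n,k)$ has at most $\binom{n+k}{n}$ isolated zeros in $\C^n$, counted with multiplicity. For all $n$ and $k$, some real confluent system of type $(n,k)$ has $\binom{n+k}{n}$ nondegenerate real zeros.
\end{introtheorem}

No genericity is assumed, and the zero set may also have components of positive dimension. At the end of \cite{Bdeg} it is asked whether the largest number of zeros is symmetric in $n$ and $k$. By Theorem~\ref{thm:A}, it is symmetric for confluent systems.

We can also say which supports are extremal. A stable space of dimension $N$ is \emph{curvilinear} if it is spanned by the coefficients of $1,t,\dots,t^{N-1}$ in $\exp\langle\gamma(t),w\rangle$, for a germ of curve $\gamma$ in $\C^n$ with $\gamma(0)=0$. Such spaces arise when the exponents collide along $\gamma$.

\begin{introtheorem}[Extremal supports]\label{thm:B}
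Let $V$ be a stable space of polynomials of dimension $N$, and let $\delta$ be the dimension of the space of linear forms contained in $V$. Then $n$ elements of $V$ have at most
\[
\sum_{a=0}^{\delta}\binom{N-1-\delta}{n-a}
\]
isolated common zeros, counted with multiplicity. If they have $\binom{n+k}{n}$ of them, then $V$ is curvilinear.
\end{introtheorem}

For instance, if $V$ contains all the linear forms, there are at most $2^k$ isolated zeros.

\subsection*{Degenerations of fewnomial maps}
An affine change of the variables $w$ preserves the number of zeros of $F$. To let the exponents tend to $0$ is therefore to observe $F$ in a window, of any position and shape, on which every monomial is nearly constant.

\begin{introtheorem}[Confluent limits]\label{thm:C}
Let $K\subset\C^n$ be compact.
\begin{enumerate}
\item Let $(F_m)$ be a sequence of fewnomial maps with $N$ monomials and linearly independent components, whose exponents tend to $0$. After extraction of a subsequence and linear changes of the equations, $F_m$ converges to a confluent system $F$ of type $(n,k)$. If every zero of $F$ lying in $K$ is isolated, then $F_m$ has at most $\binom{n+k}{n}$ zeros in $K$ for $m$ large. This bound is sharp.
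\item Let $F_\eps(w)=\sum_{i=1}^NC_i(\eps)e^{\langle a_i(\eps),w\rangle}$, where the $a_i$ are holomorphic germs vanishing at $\eps=0$ and the $C_i$ are meromorphic germs. Assume that $F_\eps$ has no pole at $\eps=0$. Let $c>0$ and let $q\ge0$ be an integer. For $\eps\ne0$ small, $F_\eps$ has at most
\[
\binom{(2q+1)N-1}{n}\le e^N(2q+1)^n
\]
nondegenerate zeros $w\in K$ such that $\|DF_\eps(w)^{-1}\|\le c|\eps|^{-q}$.
\end{enumerate}
\end{introtheorem}

The second statement also applies to zeros which converge to a component of positive dimension of the limit system.

When the exponents gather at several points, the limit has several frequencies (Proposition~\ref{prop:limit}). In that case the superexponential part of the fewnomial bound is governed by the number of these points.

\begin{introtheorem}[Several frequencies]\label{thm:D}
Let $V$ be a stable space of dimension $N$ with $r+1$ frequencies, all of them real. Then $n$ real elements of $V$ have at most
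\[
4^N\,2^{\binom r2}(3N)^r
\]
nondegenerate common zeros in $\R^n$. In particular, this number is $2^{O(N)}$ if $r=O(\sqrt N)$.
\end{introtheorem}

\subsection*{The method}
As in Khovanskii's method, we study the last equation $f$ on the curve defined by the other ones. Rolle's theorem would now count the zeros of $df$. This introduces a Jacobian, and the degrees of the successive Jacobians double. In the confluent case the curve is algebraic, and we count the \emph{poles} of $df=\sum_l\partial_lf\,dw_l$ instead. They come from the derivatives $\partial_lf$, which lie in a smaller stable space, and from the coordinates $w_l$. The two contributions are the two terms of Pascal's rule (Proposition~\ref{prop:pascal}), and no Jacobian appears.

\subsection*{Consequences}
Confluent systems also describe the zeros of high multiplicity of ordinary sparse systems, here with complex coefficients. Translate such a zero to $w=0$. We call it \emph{semi-quasihomogeneous} if, after linear changes of the variables $w$ and of the equations, there are positive integer weights for which the parts of lowest weight of $f_1,\dots,f_n$ have no common zero other than $0$.

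\begin{introtheorem}\label{thm:E}
The largest multiplicity of a semi-quasihomogeneous zero of a system with $n$ variables and $n+k+1$ monomials is exactly $\binom{n+k}{n}$.
\end{introtheorem}

Thus the multiplicity obtained in \cite{BDF} cannot be exceeded in this class. That paper also introduces the H-duality, which exchanges $n$ and $k$, and asks whether it preserves multiplicities. The question is recalled in \cite{Bdeg}, where the H-duality is shown to preserve the topological degree up to sign. For multiplicities the answer is negative.

\begin{introtheorem}\label{thm:F}
There is a system with $n=k=2$ and integer exponents which has a zero of multiplicity $5$, while the corresponding zero of its H-dual has multiplicity $3$.
\end{introtheorem}

Finally, Theorem~\ref{thm:A} gives the sharp bound for the degree of an orbit closure of a vector group in a projective space (Corollary~\ref{cor:additive}).

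\subsection*{What is not proved}
Our results fall short of a new upper bound for $\Xi_{n,k}$. The proof of Theorem~\ref{thm:A} needs algebraic curves. Theorem~\ref{thm:C} says nothing about the zeros which leave every compact set, and its second statement is not uniform in $q$. Some restriction is unavoidable for the binomial bound itself, since $\Xi_{2,2}=8$ by \cite{WW}. We do not know whether $\Xi_{n,k}\le2^{O(N)}$.

\subsection*{Previous work}
Limits of spaces of exponentials with colliding frequencies, and their stability under differentiation, are familiar from the interpolation theory of de Boor and Ron \cite{dBR}. The relation between local algebras and actions of vector groups is due to Hassett and Tschinkel \cite{HT}. In that language, the upper bound of Theorem~\ref{thm:A} for $k=1$ follows from a result of Arzhantsev and Sharoyko \cite{AS} on hypersurfaces. The opposite degeneration of fewnomial systems, the tropical one, was treated by Bihan \cite{Btrop}. Khovanskii's bound for exponential polynomials \cite{Kh} contains the product of the degrees of the equations, which can exceed $n^n$ in our setting. Theorem~\ref{thm:D} combines his argument with Theorem~\ref{thm:B} in order to remove this factor. For arbitrary isolated zeros, Gabrielov \cite{Gab} bounds the multiplicity by $2^{O(N^2)}$.

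The constructions which give sharpness are not ours. Proposition~\ref{prop:sharp} is the confluent version of the system of Wang and Wang \cite{WW}, and it uses their differential identity. The lower bound in Theorem~\ref{thm:E} follows the construction of \cite{BDF} on the vertices of a cyclic polytope.

\subsection*{Organization}
Section~\ref{sec:stable} deals with stable spaces and their limits. The upper bounds of Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:pascal}, and the equality case is treated in Section~\ref{sec:curv}. Sections~\ref{sec:degen} and~\ref{sec:freq} contain the proofs of Theorems~\ref{thm:C} and~\ref{thm:D}, and Section~\ref{sec:mult} those of Theorems~\ref{thm:E} and~\ref{thm:F}.

\section{Stable spaces}\label{sec:stable}

The operators $\partial_l$ commute, so a stable space is the sum of their joint generalized eigenspaces. If $f$ belongs to the one with eigenvalue $\lambda$, then $e^{-\langle\lambda,w\rangle}f$ is killed by a power of each $\partial_l$, and is a polynomial. This gives the decomposition used in the introduction. A stable space of polynomials contains the constants, as one sees by differentiating a nonzero element. We write $\Aff$ for the space of affine functions.

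\begin{lemma}\label{lem:flag}
Let $V$ be a stable space of polynomials of dimension $N$, whose linear forms make up a space of dimension $\delta$. There is a flag $\C=V_1\subset V_2\subset\dots\subset V_N=V$ with $\dim V_j=j$, such that $V_{\delta+1}=V\cap\Aff$ and $\partial_lV_j\subset V_{j-1}$ for all $l$ and all $j\ge2$.
\end{lemma}

\begin{proof}
Refine the filtration of $V$ by the degree into a complete flag. Differentiation preserves $V$ and lowers the degree.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $(F_m)$ be a sequence of fewnomial maps with linearly independent components, whose exponents $a_{m,1},\dots,a_{m,N}$ converge to $\lambda_1,\dots,\lambda_N$. After extraction of a subsequence, there are matrices $G_m\in GL_n(\R)$ such that $G_mF_m$ converges locally uniformly on $\C^n$. The components of the limit are linearly independent, and they lie in a stable space of dimension $N$ whose frequencies are among the $\lambda_i$.
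\end{proposition}

\begin{proof}
Let $W_m$ be the span of the $N$ exponentials of $F_m$. It is contained in the space $S_m$ of the entire solutions of the $n$ equations
\[
\prod_{i=1}^N\big(\partial_l-(a_{m,i})_l\big)f=0,\qquad l=1,\dots,n.
\]
Define $S_\infty$ in the same way with the $\lambda_i$. For every $m\le\infty$, the map $f\mapsto Jf=(\partial^\alpha f(0))_{\alpha\in\{0,\dots,N-1\}^n}$ restricts to an isomorphism $J_m\colon S_m\to\C^{N^n}$. Its inverse is given by products of fundamental solutions of ordinary differential equations. These depend continuously on the coefficients, so that $J_m^{-1}v_m\to J_\infty^{-1}v$ locally uniformly whenever $v_m\to v$.

Choose $G_m$ so that the images under $J$ of the components of $G_mF_m$ are orthonormal. Along a subsequence these vectors converge, and the subspaces $JW_m$ converge in the Grassmannian to a subspace $L$ of dimension $N$. Then $W=J_\infty^{-1}L$ is the set of the locally uniform limits of sequences $f_m\in W_m$. Such limits may be differentiated, so $W$ is stable. Finally, for $v\in\C^n$ the operator $\prod_i(\partial_v-\langle a_{m,i},v\rangle)$ kills $W_m$, hence $\prod_i(\partial_v-\langle\lambda_i,v\rangle)$ kills $W$. Taking $v$ generic, we see that each frequency of $W$ is one of the $\lambda_i$.
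\end{proof}

We shall use Rouch\'e's theorem in several variables. Let $F$ and $G$ be holomorphic maps to $\C^n$, defined near a closed ball or polydisc of $\C^n$, with $|F-G|<|F|$ on its boundary. Then $F$ and $G$ have finitely many zeros in it, with the same total multiplicity.

\section{The Pascal inequality}\label{sec:pascal}

\begin{definition}
Let $V$ be a finite-dimensional space of polynomials on $\C^n$ containing the constants, and let $0\le a\le n$. We denote by $d_a(V)$ the largest number of nondegenerate solutions in $\C^n$ of a system
\begin{equation}\label{eq:mixed}
f_1=\dots=f_a=\ell_1=\dots=\ell_{n-a}=0,\qquad f_i\in V,\quad\ell_i\in\Aff.
\end{equation}
\end{definition}

This number is finite by B\'ezout's theorem. If small generic constants are added to the equations, the system keeps the form~\eqref{eq:mixed}, and all its solutions become nondegenerate by Sard's theorem. An isolated solution of multiplicity $\mu$ then splits into $\mu$ solutions. Hence $d_a(V)$ also bounds the number of isolated solutions of~\eqref{eq:mixed}, counted with multiplicity.

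\begin{proposition}\label{prop:pascal}
Let $V'$ be a hyperplane of $V$ which contains the constants, and assume that $\partial_lV\subset V'$ for all $l$. Then
\[
d_a(V)\le d_a(V')+d_{a-1}(V')\qquad\text{for }1\le a\le n.
\]
\end{proposition}

\begin{proof}
We may assume that $d_a(V)>0$. Take a system~\eqref{eq:mixed} with $d_a(V)$ nondegenerate solutions. Since $V'$ is a hyperplane, a linear change of $f_1,\dots,f_a$ brings $f_1,\dots,f_{a-1}$ into $V'$. Write $f=f_a$. Nondegenerate solutions persist when small constants are added to the equations. By Sard's theorem, we may therefore assume that the $n-1$ equations of
\[
\mathcal C=\{f_1=\dots=f_{a-1}=\ell_1=\dots=\ell_{n-a}=0\}\subset\C^n
\]
have independent differentials along $\mathcal C$. Then $\mathcal C$ is a smooth affine algebraic curve, not necessarily connected. Let $\overline{\mathcal C}$ be its smooth projective completion, and let $\Sigma=\overline{\mathcal C}\setminus\mathcal C$.

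For $p\in\Sigma$ and a polynomial $g$, let $\pi_p(g)\ge0$ be the order of the pole of $g$ at $p$, with $\pi_p(g)=0$ if $g$ is regular there. For a finite-dimensional space $W$ of polynomials, put $\pi_p(W)=\max_{g\in W}\pi_p(g)$.

\emph{Step 1: poles and zeros.} Assume that $W$ contains the constants. A generic $g\in W$ has $\pi_p(g)=\pi_p(W)$ for every $p\in\Sigma$. After adding a generic constant, $g$ does not vanish at any point of $\Sigma$, and all its zeros on $\mathcal C$ are simple. On each component of $\overline{\mathcal C}$, a nonzero meromorphic function has as many zeros as poles. Thus $g$ has $\sum_p\pi_p(W)$ zeros on $\mathcal C$, and they are nondegenerate solutions of the system formed by $g$ and the equations of $\mathcal C$.

For $W=V'$, this system has $a$ equations in $V'$ and $n-a$ affine equations. For $W=\Aff$, it has $a-1$ equations in $V'$ and $n-a+1$ affine equations. Consequently
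\begin{equation}\label{eq:poles}
\sum_{p\in\Sigma}\pi_p(V')\le d_a(V'),\qquad\sum_{p\in\Sigma}\pi_p(\Aff)\le d_{a-1}(V').
\end{equation}

\emph{Step 2: the poles of $f$.} Let $s$ be a local coordinate centred at $p\in\Sigma$. The operator $s\,d/ds$ sends $s^{-m}$ to $-m\,s^{-m}$, so it preserves the order of the pole. By the chain rule,
\[
s\frac{df}{ds}=\sum_{l=1}^n\partial_lf\cdot s\frac{dw_l}{ds},
\]
and $\partial_lf\in V'$. This gives $\pi_p(f)\le\pi_p(V')+\pi_p(\Aff)$.

The number of isolated zeros of $f$ on $\mathcal C$ is at most $\sum_p\pi_p(f)$. Summing over $\Sigma$ and using~\eqref{eq:poles}, we obtain the proposition.
\end{proof}

\begin{corollary}\label{cor:bound}
Let $V$ be a stable space of polynomials on $\C^n$, of any dimension $M$, whose linear forms make up a space of dimension $\delta$. Then
\[
d_n(V)\le\sum_{a=0}^{\delta}\binom{M-1-\delta}{n-a}\le\binom{M-1}{n}.
\]
\end{corollary}

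\begin{proof}
Take the flag of Lemma~\ref{lem:flag}. The space $V_{\delta+1}$ consists of affine functions, whose differentials span a space of dimension $\delta$. Hence $d_a(V_{\delta+1})\le1$ for $a\le\delta$, and $d_a(V_{\delta+1})=0$ for $a>\delta$. Moreover $d_0(V_j)=1$ for all $j$. By Proposition~\ref{prop:pascal} and induction on $j\ge\delta+1$, the number $d_a(V_j)$ is at most the coefficient of $X^a$ in
\[
(1+X+\dots+X^\delta)(1+X)^{j-1-\delta}.
\]
For $j=M$ and $a=n$ this is the first inequality. The second one holds because the coefficients of $1+X+\dots+X^\delta$ do not exceed those of $(1+X)^\delta$.
\end{proof}

This proves the upper bounds in Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{corollary}\label{cor:additive}
Let the vector group $\C^n$ act algebraically on $\mathbb P^{n+k}$, and let $X$ be the closure of an orbit of dimension $n$. Then $\deg X\le\binom{n+k}{n}$.
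\end{corollary}

\begin{proof}
The orbit is parametrized by $w\mapsto[\exp(\sum_lw_lM_l)v]$, with commuting nilpotent matrices $M_l$. The parametrization is injective, since $\C^n$ has no nontrivial finite subgroup. The coordinates of $\exp(\sum_lw_lM_l)v$ span a stable space of polynomials of dimension at most $N$. A generic linear subspace of codimension $n$ meets $X$ in $\deg X$ points of the orbit. These are isolated zeros of $n$ elements of the stable space.
\end{proof}

\section{Curvilinear supports}\label{sec:curv}

\begin{lemma}\label{lem:curv}
A stable space of polynomials with $\delta=1$ is curvilinear.
\end{lemma}

\begin{proof}
Let $R$ be the quotient of $\C[\partial_1,\dots,\partial_n]$ by the annihilator of the space $V$. Since $V$ is stable, the pairing $(P,f)\mapsto(Pf)(0)$ between $R$ and $V$ is nondegenerate. The algebra $R$ is local, with maximal ideal $\mathfrak m$ generated by the $\partial_l$. The orthogonal of $\mathfrak m^2$ is $V\cap\Aff$, so $\dim\mathfrak m/\mathfrak m^2=\delta=1$. It follows that $R\cong\C[t]/(t^N)$, where $N=\dim V$. Let $\gamma_l(t)$ be the image of $\partial_l$. By Taylor's formula, $f(w)$ is the pairing of $\exp\langle\gamma(t),w\rangle\in R$ with $f$. As $f$ runs over $V$, we obtain all the linear combinations of the first $N$ coefficients of this series.
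\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The bound is Corollary~\ref{cor:bound}. Since $N\ge2$, we have $1\le\delta\le n$. By Vandermonde's identity, $\binom{n+k}{n}$ exceeds the bound by
\[
\sum_{a=0}^{\delta}\Big(\binom\delta a-1\Big)\binom{n+k-\delta}{n-a}.
\]
If $\delta\ge2$, the term $a=\delta-1$ is positive, because $k\ge1$. Equality therefore requires $\delta=1$, and Lemma~\ref{lem:curv} applies.
\end{proof}

Following \cite{WW}, take the curve $\gamma_l(t)=\log(1-lt)$, $l=1,\dots,n$, and write
\[
\exp\langle\gamma(t),w\rangle=\prod_{l=1}^n(1-lt)^{w_l}=\sum_{r\ge0}E_r(w)\,t^r.
\]
The real polynomial $E_r$ has degree $r$. Differentiating with respect to $w_l$ multiplies the series by $\gamma_l(t)$. Hence $E_0,\dots,E_{n+k}$ span a stable space of dimension $N$.

\begin{proposition}\label{prop:sharp}
The complex solutions of $E_{k+1}=\dots=E_{k+n}=0$ are the $\binom{n+k}{n}$ points $w\in\Z_{\ge0}^n$ with $w_1+\dots+w_n\le k$. They are all nondegenerate.
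\end{proposition}

\begin{proof}
At such a point the series is a polynomial of degree at most $k$, so the equations hold. Conversely, let $w$ be a solution, and put
\[
P(t)=\sum_{r\le k}E_r(w)t^r,\qquad Q(t)=\prod_{l=1}^n(1-lt),\qquad u(t)=\langle\gamma(t),w\rangle.
\]
Since $P\equiv e^u$ modulo $t^{n+k+1}$, the polynomial $QP'-Qu'P$ is divisible by $t^{n+k}$. Its degree is at most $n+k-1$, so it is zero. Thus $P'/P=\sum_lw_l/(t-1/l)$, and $w_l$ is the multiplicity of $1/l$ as a root of $P$. This proves the first assertion. By Corollary~\ref{cor:bound}, none of these $\binom{n+k}{n}$ isolated solutions can have multiplicity greater than $1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}. It also shows that Corollary~\ref{cor:additive} is sharp, for the action of $\C^n$ on the projective space of $\C[t]/(t^N)$ through multiplication by $\exp\langle\gamma(t),w\rangle$.

\begin{example}[Two variables and five monomials]\label{ex:run}
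Let $n=k=2$. The polynomials $E_3$ and $E_4$ define a cubic and a quartic. Of the twelve intersection points allowed by B\'ezout's theorem, six lie in $\C^2$, namely
\[
(0,0),\quad(1,0),\quad(2,0),\quad(0,1),\quad(1,1),\quad(0,2).
\]
A stable space of polynomials of dimension $5$ which is not curvilinear has $\delta=2$, and Theorem~\ref{thm:B} gives the bound $1+2+1=4$. It is attained by $w_1^2-1=w_2^2-1=0$.
\end{example}

\section{Degenerations of fewnomial maps}\label{sec:degen}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
1. The convergence is Proposition~\ref{prop:limit}. The zeros of $F$ lying in $K$ are isolated, so there are finitely many of them. Surround them by disjoint closed balls containing no other zero of $F$. For $m$ large, all the zeros of $F_m$ in $K$ lie in these balls. We conclude by Rouch\'e's theorem and Theorem~\ref{thm:A}.

For sharpness, take the curve $\gamma$ of Proposition~\ref{prop:sharp} and the exponents $\gamma(j\eps)$, $j=0,\dots,n+k$. As $\eps\to0$,
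\[
\frac1{r!\,\eps^r}\sum_{j=0}^r(-1)^{r-j}\binom rj e^{\langle\gamma(j\eps),w\rangle}\longrightarrow E_r(w),\qquad r=k+1,\dots,k+n,
\]
locally uniformly. The nondegenerate real zeros of the limit persist for small real $\eps$.

2. We truncate $F_\eps$ at order $2q$ in $\eps$.

\emph{Step 1: the truncation is a confluent system.} Each exponential $e^{\langle a_i(\eps),w\rangle}$ belongs to $\C[w][[\eps]]$. Let $\mathcal V$ be the set of their linear combinations over $\C((\eps))$ which belong to $\C[w][[\eps]]$. This is a $\C[[\eps]]$-module, it is stable under the $\partial_l$, and it contains the components of $F_\eps$.

Any $N+1$ elements of $\mathcal V$ satisfy a linear relation over $\C[[\eps]]$ in which some coefficient is a unit. Hence $\dim\mathcal V/\eps\mathcal V\le N$, and so $\dim\mathcal V/\eps^{2q+1}\mathcal V\le(2q+1)N$. Let $W\subset\C[w]$ be the set of the coefficients of $\eps^{2q}$ in the elements of $\mathcal V$. It is a stable space, and it is a quotient of $\mathcal V/\eps^{2q+1}\mathcal V$. Since $\eps\mathcal V\subset\mathcal V$, it also contains the coefficients of $\eps^j$ for $j<2q$.

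Let $T_\eps$ be the Taylor polynomial of $F_\eps$ of order $2q$ in $\eps$. For each value of $\eps$, its components lie in $W$. By Corollary~\ref{cor:bound}, it has at most $\binom{(2q+1)N-1}{n}$ isolated zeros.

\emph{Step 2: the zeros survive the truncation.} We may assume that $c\ge1$ and $|\eps|\le1$, and we put $\kappa=c|\eps|^{-q}$. Let $K'$ be the set of points at distance at most $1$ from $K$. Let $b\ge1$ bound the norm of the second derivative of $F_\eps$ on $K'$, for all small $\eps$. If $w\in K$ is a zero with $\|DF_\eps(w)^{-1}\|\le\kappa$, then
\[
|F_\eps(w+h)|\ge\frac{|h|}\kappa-\frac b2|h|^2\ge\frac{|h|}{2\kappa}\qquad\text{for }|h|\le\frac1{b\kappa}.
\]
Therefore the closed balls of radius $1/(2b\kappa)$ centred at these zeros are disjoint. On their boundaries, $|F_\eps|\ge|\eps|^{2q}/(4bc^2)$. On the other hand, $|F_\eps-T_\eps|=O(|\eps|^{2q+1})$ uniformly on $K'$. For $\eps$ small, Rouch\'e's theorem gives an isolated zero of $T_\eps$ in each ball, and Step~1 gives the bound. The last inequality of the statement follows from $N^n/n!\le e^N$.
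\end{proof}

\section{Several frequencies}\label{sec:freq}

For a space $U$ of polynomials containing the constants, let $U^d$ be the span of the products of $d$ elements of $U$. If $U$ is stable, then so is $U^d$.

\begin{lemma}\label{lem:bezout}
Let $U$ be a stable space of polynomials on $\C^m$ which contains $\Aff$, and put $\nu=\dim U-m-1$. A system $g_1=\dots=g_m=0$ with $g_i\in U^{D_i}$ has at most $2^\nu D_1\cdots D_m$ isolated solutions.
\end{lemma}

\begin{proof}
Complete $1$ and the $m$ coordinates to a basis of $U$, and let $Y\subset\C^{m+\nu}$ be the graph of the $\nu$ remaining basis elements. This is an irreducible variety of dimension $m$. Its degree is at most $d_m(U)$, and $d_m(U)\le2^\nu$ by Corollary~\ref{cor:bound} with $\delta=m$. Each $g_i$ is the restriction to $Y$ of a polynomial of degree at most $D_i$. The lemma follows from B\'ezout's inequality on $Y$.
\end{proof}

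\begin{proof}[Proof of Theorem~\ref{thm:D}]
After division by an exponential, the system reads $F_0+\sum_{j=1}^re^{\langle\lambda_j,w\rangle}F_j=0$. The components of $F_j$ are real polynomials from a stable space $W_j$, and $\sum_{j=0}^r\dim W_j=N$. Introduce variables $\sigma_1,\dots,\sigma_r$ and $s$, so that there are $m=n+r+1$ variables in all. Let $U$ be the sum of the $W_j$ and of the space of affine functions of $(w,\sigma,s)$. It is stable. Each $W_j$ contains the constants, so $\nu=\dim U-m-1\le N-r-1$.

Put $h_j=\sigma_je^{-\langle\lambda_j,w\rangle}$. If the original system has $M$ nondegenerate real zeros, then for $\rho$ large the system
\begin{equation}\label{eq:lift}
|w|^2+|\sigma|^2+s^2=\rho,\qquad F_0+\sum_{j=1}^r\sigma_jF_j=0,\qquad h_1=\dots=h_r=1
\end{equation}
has at least $2M$ nondegenerate real solutions. Its first $n+1$ equations belong to $U^2$. We eliminate the other ones by Khovanskii's argument.

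Consider more generally a real system
\[
g_1=\dots=g_{m-j}=0,\qquad h_1=c_1,\ \dots,\ h_j=c_j,
\]
where $j\ge1$, $g_i\in U^{D_i}$, and $g_1=0$ is a sphere. Select finitely many nondegenerate solutions. By Sard's theorem, a small change of the constant terms, under which the selected solutions persist, ensures two properties. All the real solutions are nondegenerate, and the first $m-1$ equations cut out transversally a smooth curve $\Gamma$. This curve is compact.

We have $dh_i=e^{-\langle\lambda_i,w\rangle}\omega_i$, where $\omega_i=d\sigma_i-\sigma_i\langle\lambda_i,dw\rangle$ has its coefficients in $U$. Hence the Jacobian determinant of the system is a positive multiple of
\[
J=\det(dg_1,\dots,dg_{m-j},\omega_1,\dots,\omega_j)\in U^{D},\qquad D=D_1+\dots+D_{m-j}+j.
\]
The Jacobian determinant is also the derivative of $h_j$ along a nowhere vanishing tangent field of $\Gamma$. Thus the sign of $J$ alternates at the successive solutions on each circle of $\Gamma$. If $\eta$ is a small regular value of $J|_\Gamma$, then $J-\eta$ has a simple zero on each arc between successive solutions. So we may replace the equation $h_j=c_j$ by $J-\eta=0$ without decreasing the number of solutions that we count.

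Apply this step $r$ times to~\eqref{eq:lift}. The first value of $D$ is $2n+2+r\le3N$, and each value $D$ is followed by $2D-1$. The final system is polynomial, and Lemma~\ref{lem:bezout} gives
\[
2M\le2^{N-r-1}\cdot2^{n+1}\cdot\prod_{i=0}^{r-1}\big(2^i\cdot3N\big).
\]
Since $n<N$, this implies the stated bound.
\end{proof}

\section{Multiplicities and H-duality}\label{sec:mult}

\subsection{Semi-quasihomogeneous zeros}
Give the variables $w_1,\dots,w_n$ positive integer weights $\beta_1,\dots,\beta_n$. For a nonzero entire function $f$, let $\init f$ be the part of lowest weight of its Taylor series at $0$.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $V$ be the span of the $N$ exponentials, and let $\init V$ be the span of the polynomials $\init f$, $f\in V\setminus\{0\}$. It is the graded space attached to the filtration of $V$ by the weighted order at $0$, so it has dimension $N$. It is stable, since $\partial_l\init f$ is either zero or equal to $\init\partial_lf$. Therefore $\init F=(\init f_1,\dots,\init f_n)$ is a confluent system of type $(n,k)$.

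Assume that $\init F$ vanishes only at $0$, and let $m_l$ be the weight of $\init f_l$. As $\tau\to0^+$, the map $F^\tau$ with components $\tau^{-m_l}f_l(\tau^{\beta_1}w_1,\dots,\tau^{\beta_n}w_n)$ converges locally uniformly to $\init F$. Hence there is $\tau_0>0$ such that $F^\tau$ has no zero on the boundary of the unit polydisc for $0<\tau\le\tau_0$. The weighted dilates of this boundary cover the punctured polydisc, so $0$ is the only zero of these maps $F^\tau$ in the polydisc. By Rouch\'e's theorem, $F$ and $\init F$ have the same multiplicity at $0$. Theorem~\ref{thm:A} bounds it by $\binom{n+k}{n}$.

For the lower bound, take the exponents $(j,j^2,\dots,j^n)$, $j=0,\dots,n+k$. Put $u(t)=w_1t+\dots+w_nt^n$ and
\[
f_r=\sum_{j=0}^r(-1)^{r-j}\binom rje^{u(j)},\qquad r=k+1,\dots,k+n.
\]
Write $e^{u(t)}=\sum_iH_i(w)t^i$. For the weights $\beta_l=l$, the polynomial $H_i$ is homogeneous of weight $i$. The $r$-th finite difference of $t^i$ is $0$ for $i<r$ and $r!$ for $i=r$, so $\init f_r=r!\,H_r$.

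Suppose that $H_{k+1},\dots,H_{k+n}$ vanish at $w$, and let $P=\sum_{i\le k}H_i(w)t^i$. Then $P'-u'P$ has degree less than $n+k$ and is divisible by $t^{n+k}$. Hence $P'=u'P$, which forces $u=0$. The zero $w=0$ is thus semi-quasihomogeneous. By the weighted B\'ezout formula, its multiplicity is $(k+1)\cdots(k+n)/n!=\binom{n+k}{n}$.
\end{proof}

\subsection{H-duality}
We recall the definition from \cite{BDF} and \cite{Bdeg}. Let $F$ vanish at $x=(1,\dots,1)$. Let $C$ be its coefficient matrix, and let $A$ be the matrix with columns $(1,a_i)$. Both $\ker C$ and the row space of $A$ contain $(1,\dots,1)$. The \emph{H-dual} of $F$ is the system for which these two subspaces of $\R^N$ are exchanged. It has $k$ equations in $k$ variables, and its zero $(1,\dots,1)$ corresponds to that of $F$.

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Consider the matrices
\[
A=\begin{pmatrix}1&1&1&1&1\\-2&-1&0&1&2\\1&0&2&0&1\end{pmatrix},\qquad
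C=\begin{pmatrix}-1&2&0&-2&1\\3&-5&4&-5&3\end{pmatrix},
\]
\[
A'=\begin{pmatrix}1&1&1&1&1\\-2&-1&0&1&2\\3&1&-2&1&3\end{pmatrix},\qquad
C'=\begin{pmatrix}-1&2&0&-2&1\\2&-1&-2&-1&2\end{pmatrix}.
\]
The rows of $A'$ form a basis of $\ker C$, and those of $A$ form a basis of $\ker C'$. Hence $(A',C')$ is the H-dual of $(A,C)$. Put $z=x+x^{-1}$, and note that $z-2=(x-1)^2/x$.

The system $(A,C)$ is
\[
f_1=(x-x^{-1})(yz-2),\qquad f_2=3y(z^2-2)-5z+4y^2.
\]
Near $(1,1)$, the curve $f_1=0$ has two smooth branches. On the branch $x=1$, we have $f_2=4y^2+6y-10$, with a simple zero at $y=1$. On the branch $y=2/z$, we have $f_2=(z-2)^2(z+4)/z^2$, with a zero of order $4$ at $x=1$. The multiplicity is $1+4=5$.

The system $(A',C')$ is
\[
g_1=y(x-x^{-1})(y^2z-2),\qquad g_2=2y^3(z^2-2)-yz-2y^{-2}.
\]
On the branch $x=1$, we have $g_2=4y^3-2y-2y^{-2}$, whose derivative at $y=1$ is $14$. On the branch $y=\sqrt{2/z}$, we have $g_2=6y^{-1}-4y^3-2y^{-2}$, whose derivative with respect to $y$ at $y=1$ is $-14$. On this branch, $y-1$ vanishes to order $2$ at $x=1$. The multiplicity is $1+2=3$.
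\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
I.~V. Arzhantsev and E.~V. Sharoyko, \emph{Hassett--Tschinkel correspondence: modality and projective hypersurfaces}, J. Algebra \textbf{348} (2011), 217--232; arXiv:0912.1474.

\bibitem{Btrop}
F.~Bihan, \emph{Irrational mixed decomposition and sharp fewnomial bounds for tropical polynomial systems}, Discrete Comput. Geom. \textbf{55} (2016), 907--933.

\bibitem{Bdeg}
F.~Bihan, \emph{Topological degree of fewnomial maps}, arXiv preprint, October 2026.

\bibitem{Bbin}
F.~Bihan, \emph{Polynomial systems with $\binom{n+k}{n}$ positive solutions}, arXiv:2612.02674 (2026).

\bibitem{BDF}
F.~Bihan, A.~Dickenstein and J.~Forsg\aa rd, \emph{Sparse systems with high local multiplicity}, arXiv preprint (2024).

\bibitem{BS}
F.~Bihan and F.~Sottile, \emph{New fewnomial upper bounds from Gale dual polynomial systems}, Mosc. Math. J. \textbf{7} (2007), 387--407.

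\bibitem{dBR}
C.~de Boor and A.~Ron, \emph{On multivariate polynomial interpolation}, Constr. Approx. \textbf{6} (1990), 287--302.

\bibitem{Gab}
A.~Gabrielov, \emph{Multiplicities of Pfaffian intersections, and the \L ojasiewicz inequality}, Selecta Math. (N.S.) \textbf{1} (1995), 113--127.

\bibitem{HT}
B.~Hassett and Yu.~Tschinkel, \emph{Geometry of equivariant compactifications of $\mathbb G_a^n$}, Internat. Math. Res. Notices (1999), no.~22, 1211--1230.

\bibitem{Kh}
A.~G. Khovanskii, \emph{Fewnomials}, Translations of Mathematical Monographs, vol.~88, American Mathematical Society, 1991.

\bibitem{WW}
M.~Wang and J.~Wang, \emph{Positive roots of fewnomial systems: unified lower and upper bounds, and a sharp bivariate five-monomial bound}, arXiv:2612.11382 (2026).

\end{thebibliography}

\end{document}
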